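\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Infinitely many universality classes of vortex avalanches in a type II
superconductor with periodic pinning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bassler--Paczuski automaton for vortex avalanches is solved for a family of
periodic pinning potentials. For every rational $D$ with $1<D\le2$ we construct
a periodic potential with a stationary critical state whose exponents are
exactly $D$, $\tau=2-1/D$, $z=1$ and $\tau_t=D$. Periodic pinning therefore
produces infinitely many universality classes, where earlier work found one new
class. Each of them survives weak random pinning, and each occurs with weak as
well as with arbitrarily strong pinning centers. The potentials are specially
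designed, and the sample starts from a prescribed Bean profile.
\end{abstract}

\section{Introduction}

Above its first critical field a type II superconductor admits magnetic flux in
the form of vortices, which repel one another and are held back by pinning
centers. The balance of these forces sets up the sloping profile of Bean's
critical state \cite{Bean}. This profile resembles a sandpile, the standard
example of self-organized criticality \cite{BTW}. Under slow driving such a pile
relaxes through avalanches whose sizes and durations follow power laws.

Broad distributions of vortex avalanches were observed by Field et al.\
\cite{Field} and in many later experiments \cite{AJ}, with exponents that differ
from sample to sample. For avalanches running along channels, for instance,
Qviller et al.\ \cite{Qviller} measured $\tau=1.30\pm0.03$ and $D=1.43\pm0.08$
in one film. Molecular dynamics also gives exponents that depend on the pinning
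\cite{Olson}, although in small systems.

To reach larger systems, Bassler and Paczuski \cite{BP} introduced a cellular
automaton. With random pinning they found $\tau\simeq1.63$, $D\simeq2.7$,
$\tau_t\simeq2.13$ and $z\simeq1.5$. Cruz, Mulet and Altshuler \cite{Cruz}
simulated it with periodic pinning. For strong and dense arrays they reported a
new class, with $\tau\simeq1.45$, $D\simeq2.2$, $\tau_t\simeq1.7$ and
$z\simeq1.6$. V\'azquez and Sotolongo-Costa \cite{VS} used a mapping to interface
depinning to conclude that there are two classes, one for random and one for
periodic pinning. For the latter they predicted $\tau=3/2$, $D=2$, $\tau_t=7/4$
and $z=4/3$. These results rest on data collapses and on approximate
renormalization group calculations. We know of no earlier proof that periodic
pinning can change the exponents.

In this work we prove that it can, and that the exponents it produces are dense
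in an interval. The rules of the automaton are left unchanged. The pinning is
shaped so that an avalanche carries out a computation, which decides how far it
travels before it either doubles or stops.

The idea of building circuits inside a sandpile comes from Goles and Margenstern
\cite{GM} and Moore and Nilsson \cite{MN}. Cairns \cite{Cairns} used it to
obtain undecidable problems on periodic backgrounds, and Cubitt et al.\
\cite{CPW} used embedded computation to control a large-scale physical property.
Logic with vortices in patterned films was proposed in \cite{Hastings,Milo}. Of
the elements used below, the toggle acts like a site of the Dhar--Ramaswamy
sandpile \cite{DR}, and the switch like the switch gate of Fredkin and Toffoli
\cite{FT}. What is new is their realization in the vortex automaton and their use
to fix the stationary avalanche exponents.

Section 2 describes the model. Section 3 states the result, proves it and
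discusses its scope. Section 4 contains the conclusions.

\section{Model}

We draw the honeycomb lattice as a brick wall. A site $x=(X,Y)\in\mathbb Z^2$ is
joined to $(X\pm1,Y)$, and $(X,Y)$ is joined to $(X,Y+1)$ when $X+Y$ is even. The
sample is $0\le X<L$, with period $L'$ in $Y$. Site $x$ holds $m(x)$ vortices and
has pinning strength $V(x)$. The force from $x$ toward a neighbor $y$ is
\cite{BP}
\begin{equation}
F=V(y)-V(x)+m(x)-m(y)-1+r\,[m(x_1)+m(x_2)-m(y_1)-m(y_2)],
\end{equation}
where $x_1,x_2$ and $y_1,y_2$ are the remaining neighbors of $x$ and $y$. The
simulations of \cite{Cruz} used $r=0.1$.

In one update, every occupied site with a positive force sends one vortex in such
a direction, chosen at random if there are several. All sites act at the same
time. Sites with $X\ge L$ are kept empty, and no vortex leaves on the left.
Following \cite{BP}, the missing neighbor of a left edge site is assigned the
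occupation of that site at its last addition. We read this occupation just before
the addition, and use the initial one until then.

Whenever the configuration is stable, a vortex is added at a uniformly chosen
site with $X=0$. The size $s$ of the resulting avalanche is its number of moves,
and its duration $t$ is its number of updates.

We write $f\asymp g$ when $f/g$ lies between two positive constants that do not
depend on $L$ or $L'$. A stationary state \emph{has exponents}
$(\tau,D,\tau_t,z)$ if, for large $L$ and some constants $c,C>0$, every avalanche
has $s\le CL^D$ and $t\le CL^z$, and
\begin{equation}\label{tails}
\begin{aligned}
\mathrm{Prob}(s\ge s_0)&\asymp s_0^{\,1-\tau} &&(1\le s_0\le cL^D),\\
\mathrm{Prob}(t\ge t_0)&\asymp t_0^{\,1-\tau_t} &&(1\le t_0\le cL^z).
\end{aligned}
\end{equation}
This is the integrated form of the usual finite size scaling ansatz. It implies
$\langle s^q\rangle\asymp L^{D(q+1-\tau)}$ for $q>\tau-1$, and likewise for $t$.

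It is useful to measure $m$ from a reference profile $m_0$. Define
\[
(Km)(x)=(1+r)\,m(x)+r\sum_{y\sim x}m(y),\qquad n=m-m_0,\qquad h=Km_0-V.
\]
Then $F=(Km-V)(x)-(Km-V)(y)-1$, that is,
\begin{equation}\label{force}
F=h(x)-h(y)+n(x)-n(y)-1+r\,[n(x_1)+n(x_2)-n(y_1)-n(y_2)].
\end{equation}

\section{Results and Discussion}

\begin{theorem}
Let $0<r\le0.1$, and let $D$ be a rational number with $1<D\le2$. There is a
potential $0\le V<3$, with periods $P$ in $X$ and $H$ in $Y$, for which the
following holds whenever $P$ divides $L$ and $H$ divides $L'$.
\begin{enumerate}
\item[(i)] There is a stable initial configuration, equal to a linear profile
plus a periodic function, from which all avalanches are finite. The
configurations between avalanches form a finite irreducible Markov chain. Its
stationary state has exponents
\begin{equation}\label{exponents}
\tau=2-\frac1D,\qquad D,\qquad \tau_t=D,\qquad z=1 .
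\end{equation}
\item[(ii)] There is $\delta>0$, independent of $L$ and $L'$, such that the
avalanches are unchanged when any potential $W$ with $|W|<\delta$ is added to
$V$.
\item[(iii)] The same avalanches occur, from a modified initial profile, for
periodic potentials with arbitrarily strong pinning centers.
\end{enumerate}
\end{theorem}

For the proof we confine the motion to a network of channels and build logic
elements in it. We then show that one period of the network can apply a
prescribed local rule to a train of vortices. Finally we choose the rule and
count the avalanches.

\subsection{Channels}

Fix an even integer $Q$ so large that $\kappa=2(1+4r)/(rQ)\le1/8$. The period $P$
will be a multiple of $Q$. Take the Bean profile
\[
m_0(x)=\Big\lfloor\frac{L-X}{Q}+\frac12\Big\rfloor=\frac{L-X}{Q}+\theta(X).
\]
Here $\theta$ is periodic and $|\theta|\le1/2$. This profile is nonnegative,
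vanishes at $X=L$ and $X=L+1$, and has the same value at $X=-1$ and $X=0$. The
left edge will have $n=0$ between avalanches, so the boundary rules amount to
$n=0$ outside the sample.

We shall choose a periodic set $\mathcal N$ of sites, the \emph{network}, and a
periodic function $\varphi$. On $\mathcal N$ its values lie in $[-6,5]$, up to
corrections smaller than $1/8$. All other sites are \emph{walls} and have
$\varphi=19/2$. Put
\begin{equation}\label{V}
V=K\theta-\frac r2\,\varphi+\text{const}.
\end{equation}
This potential is periodic and varies by at most $(1+4r)+8r<3$, so the constant
can be chosen to give $0\le V<3$. Since $K$ multiplies a linear function of $X$
by $1+4r$,
\[
h=\frac r2\,(\varphi-\kappa X)+\text{const}.
\]

\begin{lemma}\label{channel}
Suppose that $n=0$ on the walls and $n\in\{0,1\}$ on $\mathcal N$. Then $F<0$,
except possibly from a site $x\in\mathcal N$ with $n=1$ to a site
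$y\in\mathcal N$ with $n=0$. In that case
\begin{equation}\label{reduced}
\frac2r\,F=\varphi(x)-\varphi(y)+2(\nu_x-\nu_y)+\kappa(X_y-X_x),
\end{equation}
where $\nu_x=n(x_1)+n(x_2)$ and $\nu_y=n(y_1)+n(y_2)$.
\end{lemma}

\begin{proof}
The bracket in (\ref{force}) is at most $2$. Across any bond,
\[
|h(x)-h(y)|\le\tfrac r2\left(\tfrac{31}2+\tfrac14\right)<8r\le1-2r,
\]
so $F<0$ if $n(x)\le n(y)$. A wall lies at least
$\frac r2(\frac92-\frac14)>2r$ above each neighboring site of $\mathcal N$, so
$F<0$ if $n(x)=1$ and $y$ is a wall. In the remaining case (\ref{force}) is
(\ref{reduced}).
\end{proof}

From now on ``vortex'' means a unit of $n$, and ``occupied'' means $n=1$. In the
motions described below, two vortices never enter the same site at once. The
hypothesis of Lemma \ref{channel} therefore holds at all times.

\subsection{Three elements}

Table \ref{tab} defines the \emph{toggle} and the \emph{switch}. The bonds among
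the listed sites are those of the paths $i\,j\,a_0a_1a_2$, $j\,b_0b_1b_2b_3$ and
$v\,u\,e_0e_1e_2$, together with $a_1u$. The \emph{relay} is the path
$v\,u\,e_0e_1e_2$ alone, laid along a row, with the values of $\varphi$ that it
has in the switch.

\begin{table}[h]
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{l|rrrrrrrrr|rrrrr}
site&$i$&$j$&$a_0$&$a_1$&$a_2$&$b_0$&$b_1$&$b_2$&$b_3$&$v$&$u$&$e_0$&$e_1$&$e_2$\\
\hline
$X$&$-1$&0&1&2&2&0&$-1$&$-1$&0&3&3&4&5&6\\
$Y$&0&0&0&0&1&1&1&2&2&$-1$&0&0&0&0\\
\hline
$\varphi$, toggle&5&0&$-1$&0&$-1$&$-3$&$-2$&$-1$&$-2$&&&&&\\
$\varphi$, switch&5&0&$-3$&$-2$&$-3$&$-1$&0&1&0&0&$-3$&$-6$&$-5$&$-6$
\end{tabular}
\caption{The toggle (first nine sites) and the switch (all fourteen).}
\label{tab}
\end{table}

Vortices enter at $i$ and $v$. A vortex on an exit $a_2$, $b_3$ or $e_2$ moves on
to an outgoing wire at the next update. At rest, the relay has a vortex on $e_0$,
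and the switch has vortices on $a_0$, $b_0$ and $e_0$. The toggle has one on
$b_0$, and is called \emph{full} or \emph{empty} according as $a_0$ is occupied
or not. In a switch, a vortex entering at $i$ is the \emph{target} and one
entering at $v$ is the \emph{control}.

\begin{lemma}\label{elements}
The resting states are stable. The occupied sites evolve as follows, with one
arrow for each update and no random choices.

\smallskip\noindent
Relay, or switch with the control alone ($a_0$ and $b_0$ stay occupied):
\[
v e_0\to u e_0\to u e_1\to e_0e_2 .
\]
Empty toggle:
\[
i b_0\to j b_0\to a_0b_1\to a_0b_0 .
\]
Full toggle:
\[
i a_0b_0\to j a_0b_0\to j a_1b_1\to a_2b_0b_1\to b_0b_2\to b_0b_3 .
\]
Switch with the target alone ($e_0$ stays occupied):
\[
i a_0b_0\to j a_0b_0\to j a_1b_1\to a_0a_2b_1\to a_0b_0 .
\]
Switch with target and control:
\begin{multline*}
i v a_0b_0e_0\to j u a_0b_0e_0\to j u a_0b_1e_1\\
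\to a_0b_0b_1e_0e_2\to a_0b_0b_2e_0\to a_0b_0b_3e_0 .
\end{multline*}
\end{lemma}

\begin{proof}
Every difference of $\varphi$ along these bonds is odd, so the term in $\kappa$
never affects the sign of (\ref{reduced}). Consider a move to an empty site. In
the listed states, a drop of $3$ or $5$ is always open and a rise of $3$ or $5$
is always closed. An exception would need $a_1$, $e_0$ and one of $u,v$ to be
occupied together, which does not occur. A drop of $1$ is open exactly when
$\nu_x\ge\nu_y$. A rise of $1$ is open exactly when $\nu_x>\nu_y$.

These rules give every arrow. A vortex on $j$ or $u$ pushes an adjacent resting
vortex up its rise of $1$. It then prevents that vortex from falling back for as
long as it stays. The steps at which the sequences differ are these.

In the empty toggle, $j$ is vacated at once, so the vortex on $b_1$ falls back.

In the full toggle, in state $ja_1b_1$, the drop $j\to a_0$ is closed by $a_1$,
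while $j\to b_0$ is a drop of $3$. Once on $b_0$, the incoming vortex pushes the
one on $b_1$ up to $b_2$ and prevents its return.

In the switch with the target alone, the same state has $j\to b_0$ closed by
$b_1$, while $j\to a_0$ is a drop of $3$. The drop $a_1\to u$ is closed by $e_0$.
After $j$ is vacated, the vortex on $b_1$ falls back.

With the control present, $a_0\to a_1$ is closed for two updates, because $j$ and
$u$ give $\nu_x=\nu_y=1$. At the second of these updates $j\to b_0$ is open,
because $a_0$ and $b_1$ give $\nu_x=\nu_y=1$. The rises $u\to a_1$ and $b_0\to j$
stay closed because $a_0$ is occupied.
\end{proof}

Thus an empty toggle absorbs a vortex and becomes full. A full toggle answers a
vortex with one vortex at each exit and becomes empty. A switch always passes the
control to $e_2$. It sends the target to $b_3$ if a control arrives with it, and
to $a_2$ otherwise.

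\subsection{Circuits}

The elements are connected by \emph{wires}. A wire is a path along which $X$
never decreases and increases in total by more than $12/\kappa$. On it we
interpolate $\varphi$ linearly in $X$ between the values at its ends. Then $h$
decreases strictly along each horizontal bond. On each vertical bond we obtain a
strict decrease by a tiny change of $\varphi$ at one end. An isolated vortex
therefore advances one site per update. Two wires can merge at a site with
$\varphi=0$ from which a third one leaves.

The following layout creates no unwanted bonds in $\mathcal N$. Wires run along
even rows, and move to the next even row by steps such as
$(0,0),(0,1),(1,1),(1,2)$ or $(-1,2),(-1,1),(0,1),(0,0)$. The latter step also
makes a merge with a wire on row $0$. In the coordinates of Table \ref{tab}:
\begin{itemize}
\item $i$ is reached along row $0$, and $v$ along row $-2$ through
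$(2,-2),(2,-1)$;
\item $e_2$ continues along row $0$;
\item $a_2$ continues through $(3,1),(3,2)$ along row $2$;
\item $b_3$ continues through $(0,3),(1,3),(1,4)$ along row $4$.
\end{itemize}
The lattice symmetry $(X,Y)\mapsto(X+1,-Y)$ gives a switch with the control above
the target.

Travel times can be adjusted freely. For $X+Y$ even, replacing the site $(X+1,Y)$
of a wire by $(X,Y+1),(X+1,Y+1),(X+2,Y+1)$ adds two updates. Inserting a relay
removes one. In a long enough vertical strip, parallel wires can therefore be
given any integer differences of travel time.

A \emph{circuit} is a sequence of vertical strips, each acting on an ordered list
of parallel wires. We measure time in \emph{ticks} of ten updates, with a new
origin after each strip. Vortices on one wire will always have distinct integer
times. They are then isolated on the wires, and each element returns to rest
before it is used again. After equalizing travel times, we have four operations:
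\begin{enumerate}
\item \emph{Shift} all times on one wire by any integer, positive or negative.
\item \emph{Merge} two adjacent wires that carry no common time.
\item \emph{Toggle} a wire into two wires.
\item \emph{Switch} a wire, using an adjacent wire as control. Vortices whose
time is also present on the control go to a new wire on the side away from the
control.
\end{enumerate}
Only the first operation changes the times, and no wires cross.

We need one combination of these. Let $A$ and $B$ be adjacent wires. Shift $A$ by
$-\Delta$, switch $B$ with control $A$, shift the new wire by $d$, merge it back
into $B$, and undo the shift of $A$. We call this $T(\Delta,d)$. It shifts a
vortex of $B$ by $d$ exactly when $A$ carries a vortex $\Delta$ ticks later.

\subsection{Trains of vortices}

Consider words $\sigma_1\dots\sigma_M$ over a finite alphabet, in which adjacent
letters always differ. A \emph{rule} replaces all letters at once. The new letter
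depends on the letters within distance three and on any end of the word in that
range. For the last letter, the rule may instead prescribe an \emph{offer},
together with a pair of letters. A word of length one is always offered, with a
fixed pair.

An offer is made to a \emph{reservoir}. If the reservoir is empty, it becomes
full and the letter is deleted. If it is full, it becomes empty and the letter is
replaced by the pair.

Give the letters distinct powers of two $\chi(\sigma)$. Choose an even
$G>2\max\chi$, and put $R=5G$ and $U=2^{2R+2}$. A \emph{train} for the word
consists of $2M$ vortices on one wire. Up to a common shift, vortex number
$2\ell$ has time
\[
Up_\ell,\qquad p_\ell=G\ell+\chi(\sigma_\ell).
\]
A nonzero difference of two powers of two determines both of them, so
$p_{\ell+1}-p_\ell$ determines $\sigma_\ell$ and $\sigma_{\ell+1}$. For $M\ge2$,
the positions of the $p$'s within distance $R$ of $p_\ell$, relative to $p_\ell$,
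thus determine everything the rule needs at $\ell$. For $M=1$ we assign a fixed
letter by convention, which only affects the common shift.

\begin{lemma}\label{cell}
For every rule there is a circuit with one input wire, one output wire and one
reservoir that turns a train for a word into a train for its image. Nothing in
the circuit is left changed except the reservoir. The number of moves is
$\asymp M$.
\end{lemma}

\begin{proof}
\emph{Splitting.} The input passes through an empty toggle. This absorbs the
odd-numbered vortices, fires on the even-numbered ones, and ends empty. Its two
outputs, $A$ below and $B$ above, both carry the times $Up_\ell$.

\emph{Reading.} List the nonzero integers of $[-R,R]$ as
$\rho_1,\dots,\rho_{2R}$. Shift $B$ by $1$. For $q=1,\dots,2R$ in turn, and for
each odd $w$ with $0<w<2^q$, apply $T(U\rho_q-w,\,2^q)$.

All times on $A$ are multiples of $U$. Hence this operation moves a vortex at
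$Up_\ell+w'$, where $0<w'<U$, exactly when $w'=w$ and $p_\ell+\rho_q$ is one of
the $p$'s. A vortex that has been moved has $w'>2^q$ and is not moved again in
round $q$. At the end, vortex $\ell$ of $B$ has time $Up_\ell+w_\ell$. Its
\emph{code} $w_\ell$ is odd and less than $U/2$, and the binary digits of the
code record the neighborhood of $p_\ell$. So the code determines what the rule
does at $\ell$.

\emph{Offering.} For each code $w$ that prescribes no offer, switch $B$ with
control $A$, shifted temporarily by $w$. Merge the new wires into one bypass above
$B$. Only the vortex of an offered letter can remain on $B$.

Next, for each code $w$ that prescribes an offer, switch $A$ with control $B$,
shifted temporarily by $-w$. Merge the new wires into one wire $A'$ below $A$. It
carries just the partner of the vortex remaining on $B$.

Pass $A'$ and $B$ through one toggle each. These two toggles start in the same
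state and always change together; they are the reservoir. Shift one output of the
toggle on $A'$ by $UG$, and one output of the toggle on $B$ by $UG+U/2$. Merge the
former toggle's outputs with $A$. Merge the latter's with the bypass, and call
the result $B$.

If the reservoir was empty, both vortices of the last letter have disappeared. If
it was full, they are still present, and there is a further pair at $U(p_M+G)$ on
$A$ and $U(p_M+G)+w_M+U/2$ on $B$. We give this pair the code $w_M+U/2$.

\emph{Writing.} Each code $w$ now determines an old letter $\sigma$ and a
required new letter $\sigma'$. For each code apply
\[
T\big({-w},\;U[\chi(\sigma')-\chi(\sigma)]-w\big).
\]
This moves exactly the vortices with code $w$. They land on multiples of $U$, so
no later operation moves them. Now $B$ carries the times that encode the new
word.

Finally shift $A$ by $-UG/2$ and merge it with $B$. Since $0<\chi<G/2$, vortex
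$\ell$ of $A$ lies strictly between $U(G\ell-G/2)$ and $UG\ell$. Vortex $\ell$ of
$B$ lies strictly between $UG\ell$ and $U(G\ell+G/2)$. The two kinds alternate, so
the output is a train for the new word.

Before this last merge, the $\ell$th vortices of $A$ and $B$ stay in
$[UG\ell,UG(\ell+1))$, apart from the temporary shifts of a whole wire. Hence
every merge is allowed. The circuit is fixed and at most $2M+2$ vortices cross
any strip, so the number of moves is $\asymp M$.
\end{proof}

\subsection{The rule}

Put $\gamma=1/(D-1)$, a rational number with $\gamma\ge1$. Every letter carries
the parity of its position, so adjacent letters differ. A word of length $M=2^k$,
$k\ge1$, goes through two phases.

\emph{Waiting.} The word serves as the tape of a Turing machine, whose state is
part of the scanned letter. The machine first sweeps the tape and erases all old
marks. If $\gamma>1$, it then finds $k$ by repeatedly marking every second
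unmarked letter. It lays out a binary counter of $\lceil\gamma k\rceil$ digits,
several to a letter, and counts until the counter overflows. In either case it
ends on the last letter.

The preparations take $O(kM)$ steps. The counting takes $\asymp2^{\gamma k}$
steps, because a carry has bounded mean length. For $\gamma=1$ only the erasing
and the return are performed. So in all cases the phase lasts $\asymp M^\gamma$
steps, and it makes no offer.

\emph{Offering.} The last letter receives a \emph{flag} and a \emph{runner}, and
the following rules apply.
\begin{enumerate}
\item[(a)] A flagged last letter is offered, and its left neighbor is flagged.
Both letters of the pair are marked \emph{new}, and the second is flagged. Flags
on letters that are not last have no effect.
\item[(b)] The runner moves three letters per step. It starts leftward and is
reflected at the left end along $\dots,2,1,1,2,\dots$. On landing on an offered
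letter it passes to the first letter of the pair. It is lost if that letter is
deleted or if it overshoots the word.
\item[(c)] If the runner is on the next-to-last letter and that letter is new,
the current offer is the final one. The second letter of its pair gets no flag,
and receives the Turing machine in its initial state.
\end{enumerate}
A word of length one is offered with a pair that begins the waiting phase for
$M=2$.

Suppose all the offers meet empty reservoirs. No new letter appears, so (c) never
applies, and the word is deleted by exactly $M$ consecutive offers.

Suppose instead that they all meet full reservoirs. After $q\ge1$ steps the word
has length $M+q$, and its letters from position $M$ on are new. The runner is at
$M-3q$ before its reflection and at $3q-M+1$ after it. It first stands at
position $M+q-1$ when $q=M-1$. Again there are exactly $M$ consecutive offers.
The word now has length $2M$ and starts to wait.

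\subsection{The avalanches}

We can now define the potential. One period contains the circuit of Lemma
\ref{cell} for this rule, with input and output on row $0$. We call it a
\emph{cell}, and we call a horizontal sequence of cells a \emph{lane}. Lengthen
the output wire so that $Q$ divides $P$. Take $H$ to be a multiple of $4$, large
enough that the circuits of different lanes do not touch.

The columns $X=0,1$ (mod $P$) are also included in $\mathcal N$. They form a
single path around the sample,
\[
\dots,(1,0),(0,0),(0,1),(1,1),(1,2),(0,2),\dots
\]
Set $\varphi=0$ at the sites $(1,Y)$ with $H\mid Y$. Let $h$ increase very slowly
with the distance from the nearest such site along the path. The maxima then lie
in column $1$. A vortex added on the left edge therefore runs into a definite
lane, and each lane collects from $H$ edge sites. In later periods a vortex
simply passes from $(0,0)$ through $(1,0)$ into the next cell.

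Equation (\ref{V}) now defines $V$. The initial configuration is $m_0$ plus the
resting vortices of the elements, with every toggle empty. It is stable, and it
is a linear profile plus a periodic function.

\begin{proof}[Proof of the theorem]
An added vortex reaches the splitting toggle of the first cell of its lane. If
this toggle is empty, the vortex is absorbed. If it is full, it empties and sends
one vortex along each of $A$ and $B$, exactly as for a word of length one. From
then on each cell performs one step of the rule.

Follow, in an infinite lane, a word whose offers all meet full reservoirs. Let
\emph{block} $k$ be the set of $2^k$ consecutive reservoirs that it uses to grow
from length $2^k$ to length $2^{k+1}$. The blocks are disjoint. Block $k$ begins
at a cell whose number is
\[
\asymp\sum_{\ell\le k}2^{\gamma\ell}\asymp2^{\gamma k}.
\]
If $k_L$ is the last block that begins inside the sample, then
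$L\asymp2^{\gamma k_L}$.

We claim that between avalanches each block is entirely full or entirely empty,
and that all other reservoirs are empty. This holds initially. A word that finds
blocks $0,\dots,k-1$ full empties them and follows the history just described up
to block $k$. If block $k$ is empty, the word is deleted there and fills exactly
that block. If it is full, the word empties it and continues. For a block cut by
the right edge, the same holds for the part inside the sample, and any remaining
vortices leave. This proves the claim and shows that every avalanche is finite.

Read the first toggle and the blocks $0,\dots,k_L$ as the digits of a binary
number, lowest first, with $1$ for full. Each addition increases this number by
one, modulo $2^{k_L+2}$, in a uniformly chosen lane. The chain is thus an
irreducible random walk on a finite group. Its unique stationary distribution is
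uniform, and time averages converge to it.

With probability $1/2$ the added vortex stops in the first toggle, after a
bounded number of moves. For $k<k_L$, the avalanche stops in block $k$ with
probability $2^{-k-2}$; we say that it has level $k$. The remaining avalanches
have total probability $2^{-k_L-1}$, and we give them level $k_L$.

An avalanche of level $k$ enters $\asymp2^{\gamma k}$ cells and has at most
$2^{k+1}$ letters. If $k\ge1$, it crosses $\asymp2^{\gamma k}$ cells with $2^k$
letters while it waits. By Lemma \ref{cell},
\[
s\asymp2^{(1+\gamma)k}.
\]
Each cell advances the origin of time by a fixed amount, and the train extends
over $O(2^k)$ ticks. Activity also spreads at bounded speed. Since $\gamma\ge1$,
it follows that
\[
t\asymp2^{\gamma k}.
\]
For $0\le k\le k_L$, the probability of a level at least $k$ is $2^{-k-1}$. Hence
(\ref{tails}) holds with
\[
\tau-1=\frac1{1+\gamma},\qquad \tau_t-1=\frac1\gamma .
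\]
The largest size is $\asymp2^{(1+\gamma)k_L}\asymp L^{1+1/\gamma}=L^D$, and the
longest duration is $\asymp L$. This is (\ref{exponents}) and proves (i).

By periodicity, the forces that occur take finitely many values, independent of
$L$ and $L'$. None of them is zero, since every inequality used above was strict.
Adding $W$ changes each force by less than $2\delta$, which proves (ii).

For (iii), let $g$ equal a positive integer $N$ on one wall site of each period,
away from the edges, and zero elsewhere. Replace $V$ by $V+Kg$ and $m$ by $m+g$.
Then $Km-V$ is unchanged, and so is every force. The new potential has pinning
centers of strength at least $(1+r)N$, and $N$ is arbitrary.
\end{proof}

\subsection{Consequences and scope}

The exponents (\ref{exponents}) satisfy the scaling relations $D(2-\tau)=1$ and
$D(\tau-1)=z(\tau_t-1)$ of \cite{BP}. In the second notation of \cite{Cruz} they
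give $\beta=\tau D=2D-1$ and $\omega=\tau_tz=D$. Every rational $\tau$ in
$(1,3/2]$ occurs. No larger $D$ is possible with lanes of this kind, since a lane
stores $O(L)$ mobile vortices and each makes $O(L)$ moves.

Periodicity of the pinning therefore does not select one universality class, as
proposed in \cite{VS}. The strength of the centers does not select one either, by
(iii). Part (ii) shows that each class occupies an open set of potentials, so it
needs no exact tuning. In fact no general criterion can be given.

\begin{corollary}
Let $r=0.1$. No algorithm can compute $D$ from one period of the potential and of
the initial configuration, even if $D$ is known to be $4/3$ or $3/2$.
\end{corollary}

\begin{proof}
Take any Turing machine with a one-sided tape. Modify the waiting phase so that,
after finding $k$, it runs this machine on a blank tape for $k$ steps. This fits
in $M=2^k$ letters and costs $O(kM)$ steps. Use $\gamma=2$ if the machine has
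halted by then, and $\gamma=3$ otherwise.

If the machine ever halts, then $\gamma=2$ for all large $k$, and the proof above
gives $D=3/2$. If it never halts, $D=4/3$. The potential can be computed from the
machine and given rational values. An algorithm for $D$ would thus solve the
halting problem.
\end{proof}

The result has four limitations. First, the potentials have large unit cells and
take many values. We do not determine the exponents of the simple arrays
simulated in \cite{Cruz}. Second, the sample starts from a prescribed profile.
This profile contains no scale beyond the period, and the hierarchy of blocks is
created by the dynamics, but we do not prove that the same stationary state is
reached from an empty sample. Third, the sizes and durations cluster around
geometric sequences. The power laws hold for the integrated distributions and the
moments, and not pointwise. Fourth, the proof uses the parallel update in an
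essential way.

\section{Conclusions}

The Bassler--Paczuski automaton was solved for a family of periodic pinning
potentials, at every coupling $0<r\le0.1$. For each rational $D$ in $(1,2]$, one
of them has a stationary critical state with $\tau=2-1/D$, $z=1$ and $\tau_t=D$.
This proves that periodic pinning can change the universality class, and extends
the single new class found numerically to infinitely many exact ones. These
classes are stable against weak random pinning and occur with arbitrarily strong
centers. Which class a given periodic array produces is, in general, undecidable.

\end{document}
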